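\documentclass{amsart}
\usepackage{amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cLt}{{}^t\!\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cRt}{{}^t\!\mathcal R}
\newcommand{\Mt}{{}^t\!M}
\newcommand{\Ht}{{}^t\!H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\rV}{\mathring V^{1,0}_2}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tri}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Green's matrices with measurable coefficients]
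{Green's matrices of strongly parabolic systems with bounded measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35A08, 35K40; Secondary 35B45, 35B27}
\keywords{Green's matrix, parabolic system, measurable coefficients, Gaussian estimate, stopping time.}

\begin{abstract}
We construct the Green's matrix of every divergence form strongly parabolic system with bounded measurable coefficients, in every cylindrical domain, without assuming any regularity of solutions. The estimates known under a H\"older continuity hypothesis, including Aronson's Gaussian upper bound, hold at almost every point, uniformly in small scales. The constant is replaced by a function of the point whose $L^{2+4/n}$ averages obey a universal bound, and this exponent is optimal in every dimension. The main step is a scale invariant Lipschitz estimate which holds at almost every point for every such system.
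\end{abstract}
\maketitle

\section{Introduction}
This paper is about Green's matrices of the strongly parabolic systems
\begin{equation*}\tag{P}\label{P}
(\cL u)^i:=D_tu^i-\sum_{j=1}^N\sum_{\alpha,\beta=1}^n
D_\alpha\big(A^{\alpha\beta}_{ij}(t,x)D_\beta u^j\big),\qquad i=1,\dots,N,
\end{equation*}
in $\U=\bR\times\Omega$. Here $n,N\ge1$, the set $\Omega\subset\bR^n$ is nonempty and open, and the coefficients are only bounded and measurable. A Green's matrix is an $N\times N$ matrix function $\Gamma(X,Y)$ of $X=(t,x)$ and $Y=(s,y)$ which vanishes for $t<s$ and satisfies
\[
\cL\Gamma(\cdot,Y)=\delta_YI\ \text{ in }\U,\qquad \Gamma(\cdot,Y)=0\ \text{ on }\partial\U .
\]

Cho, Dong, and Kim \cite[Theorems 2.7 and 2.11]{CDK} constructed $\Gamma$, proved scale invariant estimates for it, and obtained a Gaussian bound when $\Omega=\bR^n$. They assumed that the solutions of \eqref{P} and of its transpose satisfy an interior H\"older estimate, called property (PH). We remove this hypothesis. For every system, every $\Omega$, and every $R>0$, we find functions $M_R$ and $\Mt_R$ such that
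\begin{gather}
|\Gamma(X,Y)|\le C\,M_R(X)\,\Mt_R(Y)\,(t-s)^{-n/2}e^{-\kappa|x-y|^2/(t-s)}
\quad\text{if }0<t-s\le R^2,\label{intro1}\\
\fint_{Q}(M_R+\Mt_R)^{2+4/n}\le C\quad\text{for every parabolic cylinder $Q$ of radius }R.\label{intro2}
\end{gather}
The constants depend only on $n$, $N$, and the ellipticity. Thus Aronson's bound holds for all systems, up to the boundary and at all small scales at once, outside a set of small measure. The energy, $L^p$, and weak type estimates of \cite{CDK} hold at almost every pole $Y$, with the constant multiplied by $\Mt_R(Y)$; see Theorems~\ref{thmG} and~\ref{thmA}. The exponent in \eqref{intro2} cannot be increased in any dimension, and $R=\infty$ cannot be allowed; see Theorem~\ref{thmS}. These results rest on Theorem~\ref{thmP}. It implies that every system has property (PH) at almost every point, with H\"older exponent $1$ and with a locally integrable constant. To our knowledge this is new even for $N=1$.

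We recall some earlier work. For real scalar equations the theory goes back to Nash \cite{Nash} and Aronson \cite{Aronson}. For systems, Hofmann and Kim \cite{HK} showed that the Gaussian bound is equivalent to a local boundedness estimate for solutions. The extensions of \cite{CDK} to global bounds \cite{CDK2} and to drift terms \cite{DK} assume such an estimate. It fails in general, by the examples of Mooney \cite{Mooney} for $n\ge2$ and of Auscher, Egert, and Kosmala \cite{AEK} for $n=1$. Without it, the fundamental solution has been constructed as a family of operators on $L^2$; see Auscher, Monniaux, and Portal \cite{AMP} and Auscher and Baadi \cite{AB}. The results closest to ours are elliptic. Conlon, Giunti, and Otto \cite{CGO} proved that a symmetric elliptic system with measurable coefficients has a Green's matrix for almost every pole, with estimates that are averaged over the pole at each scale. Giunti and Otto \cite{GO} showed that the exceptional poles have zero $p$-capacity for some $p>2$. For stationary random coefficients, see \cite{CGO,BG}. Estimates averaged at each scale give pointwise bounds only with a loss, which comes from summing over infinitely many scales. Our main task is to avoid this loss.

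We do so by showing that an arbitrary system is close to a constant coefficient system, in the sense of homogenization, except at locations and scales which satisfy a Carleson packing condition. The proof borrows several ideas. The matrices $J_K$ of Section~\ref{sec3} are a variant of the subadditive quantities of stochastic homogenization \cite{AKM,ABM}. We use them in a corona decomposition of the kind studied in \cite{DS}. At good scales we use the compactness method of Avellaneda and Lin \cite{AL} (see also \cite{GNO}) and the compensated compactness argument of Murat and Tartar \cite{MT}. Lemma~\ref{lemone} is a parabolic counterpart of arguments in \cite{CGO,GO}. The boundary is treated with capacitary test functions, as in \cite{CM}, and with a stopping rule of local $T(b)$ type \cite{Christ}. The Gaussian factor comes from the method of Davies \cite{Davies}, as in \cite{HK,CDK}.

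Section~\ref{sec2} contains the definitions, three preliminary lemmas, and the main results. Theorem~\ref{thmP} is proved in Sections~\ref{sec3} and~\ref{sec4}. We construct the Green's matrix in Section~\ref{sec5}, prove the Gaussian bounds in Section~\ref{sec6}, and prove optimality in Section~\ref{sec7}.

\section{Preliminaries and main results}\label{sec2}
\subsection{Basic notation}
Throughout, $q=2+4/n$. We put
\begin{gather*}
|X-Y|_p=\max(\sqrt{|t-s|},|x-y|),\qquad d_X=\dist(x,\bR^n\setminus\Omega),\\
Q_r(X)=(t-r^2,t+r^2)\times B_r(x),\qquad Q_r^-(X)=(t-r^2,t)\times B_r(x),\\
\norm{u}_{X,r}=\Big(\fint_{Q_r(X)}|u|^2\Big)^{1/2},\qquad
[u]_{X,r}=\inf_{c\in\bR^N}\norm{u-c}_{X,r}.
\end{gather*}
The spatial gradient is $Du$. Functions in $H^1_0(\Omega)$ and $L^2(\Omega)$ are extended by zero, and target spaces are omitted from the notation. For an open set $Q\subset\bR^{n+1}$ with time slices $Q(t)$, let
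\[
\tri{u}_Q^2=\norm{Du}_{L^2(Q)}^2+\esssup_t\norm{u(t)}_{L^2(Q(t))}^2 .
\]
The space $\rV(\U)$ consists of all $u\in C(\bR;L^2(\Omega))\cap L^2_{loc}(\bR;H^1_0(\Omega))$ with $\tri{u}_\U<\infty$. For such $u$ we have \cite[\S II.3]{LSU}
\begin{equation}\label{emb}
\norm{u}_{L^q(\U)}\le C\tri{u}_\U .
\end{equation}

\subsection{Strongly parabolic systems and weak solutions}
We write $\cL u=u_t-\dv(ADu)$. Here $A$ is a measurable function on $\bR^{n+1}$ whose values are linear maps of $\bR^{N\times n}\cong\bR^{Nn}$, and
\begin{equation}\label{ell}
A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|,\qquad \lambda>0 .
\end{equation}
We set $\nu=\Lambda^2/\lambda$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n,N,\lambda,\Lambda$. The transpose is $\cLt u=-u_t-\dv(A^TDu)$. Reversal of time turns it into an operator of the same kind, so each statement below has a transposed version.

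A \emph{solution} in an open set $Q\subset\bR^{n+1}$ is a function $u$ with $u,Du\in L^2_{loc}(Q)$ and $\cL u=0$ in the sense of distributions. A \emph{Dirichlet solution} in $Q$ is a function $u$ on $Q$ which is a solution in $Q\cap\U$ and satisfies $\zeta u\in L^2(\bR;H^1_0(\Omega))$ for all $\zeta\in C_c^\infty(Q)$. The two notions agree if $Q\subset\U$.

We use the standard energy theory \cite{LSU,AB}. For $g\in L^2(\Omega)$, let $S(t,s)g$, $t\ge s$, be the energy solution of $\cL u=0$, $u(s)=g$, with zero lateral values. The operators $S(t,s)$ are contractions and $S(t,s)=S(t,\tau)S(\tau,s)$. The function $S(t,\cdot)^*g$ solves the corresponding backward problem for $\cLt$. If $\psi$ is bounded and Lipschitz with $|D\psi|\le\gamma$, then (see the proof of \cite[Lemma 4.1]{CDK})
\begin{equation}\label{davies}
\norm{e^{\psi}S(t,s)g}_{L^2}\le e^{\nu\gamma^2(t-s)}\norm{e^\psi g}_{L^2}.
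\end{equation}

\subsection{Property (PH) at a point}
Property (PH) of \cite{CDK} requires that, for some $\mu_0\in(0,1]$, $C_0$, and $R_c$, solutions satisfy
\begin{equation}\label{PH}
\int_{Q^-_\rho(X)}|Du|^2\le C_0\Big(\frac\rho r\Big)^{n+2\mu_0}\int_{Q^-_r(X)}|Du|^2
\end{equation}
for all $X$ and all $0<\rho<r<R_c$. We let the constants depend on the point. Define $H_R(X)$ and $M_R(X)$ as the least numbers in $[1,\infty]$ such that, whenever $0<\rho<r\le R$,
\begin{align*}
\norm{Du}_{X,\rho}&\le H_R(X)\norm{Du}_{X,r}&&\text{for all solutions $u$ in }Q_r(X),\\
\norm{u}_{X,\rho}&\le M_R(X)\norm{u}_{X,r}&&\text{for all Dirichlet solutions $u$ in }Q_r(X).
\end{align*}
Both functions are lower semicontinuous, as one sees by shrinking $r$ slightly and moving $X$. They are nondecreasing in $R$, and their finiteness at a point does not depend on $R$.

We call $X\in\U$ \emph{regular} if $M_1(X)<\infty$ and every solution $u$ near $X$ has a value $u(X)$, in the sense that $\norm{u-u(X)}_{X,\rho}\to0$ as $\rho\to0$. Let $\cR$ be the set of regular points. For a Dirichlet solution in $Q_r(X)$,
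\begin{equation}\label{value}
|u(X)|\le M_r(X)\norm{u}_{X,r}\qquad\text{if }X\in\cR .
\end{equation}
The corresponding objects for $\cLt$ are denoted by $\Ht_R$, $\Mt_R$, and $\cRt$.

\subsection{Some preliminary lemmas}
\begin{lemma}\label{lemstd}
\textup{(a)} If $u$ is a solution or a Dirichlet solution in $Q_r(X)$ and $0<\sigma<1$, then
\[
r\norm{Du}_{X,\sigma r}+\Big(\fint_{Q_{\sigma r}(X)}|u|^q\Big)^{1/q}\le C_\sigma\norm u_{X,r}.
\]

\textup{(b)} If $u$ is a solution in $Q_r(X)$, then $[u]_{X,r}\le Cr\norm{Du}_{X,r}$. The same inequality holds on $Q_r^-(X)$ and on parabolic cubes.

\textup{(c)} There is $p_0=p_0(n,N,\lambda,\Lambda)\in(2,q]$ such that, if $\cL u=f$ in $Q_2=Q_2(X)$ with $u,Du,f\in L^2(Q_2)$, then
\[
\norm{u}_{L^{p_0}(Q_1)}+\norm{Du}_{L^{p_0}(Q_1)}\le C\big(\norm u_{L^2(Q_2)}+\norm f_{L^2(Q_2)}\big).
\]
\end{lemma}
\begin{proof}
Part (a) is the local energy inequality combined with \eqref{emb}. For (b), see \cite[Lemma 3]{Struwe} or \cite[Lemma 2.4]{CDK}. Part (c) is the estimate of Meyers \cite{Meyers,GS}, whose proof we recall. We have $|A/\nu-I|^2\le1-\lambda^2/\Lambda^2$ in the operator norm. The operator $\mathcal K=\nu D(\partial_t-\nu\Delta)^{-1}\dv$ is a contraction on $L^2$ and is bounded on $L^q$, so by interpolation its norm on $L^{p_0}$ is at most $1+o(1)$ as $p_0\to2$. For a cutoff $\zeta$, the function $w=\zeta u$ satisfies $\cL w=f'+\dv g$ with compactly supported $f'\in L^2$ and $g\in L^q$. Thus
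\[
Dw=\mathcal K\big((A/\nu-I)Dw+g/\nu\big)+D(\partial_t-\nu\Delta)^{-1}f' .
\]
The last term is in $L^2\cap L^q$, and a Neumann series in $L^2\cap L^{p_0}$ gives the result.
\end{proof}

The next lemma treats a single outer scale $r$.

\begin{lemma}\label{lemone}
For each $r>0$ there are measurable functions $m_r,h_r$ on $\bR^{n+1}$ with
\[
\fint_{Q_r(Z)}(m_r^q+h_r^2)\le C\qquad\forall Z\in\bR^{n+1}
\]
and with the following property. For $0<\rho\le r$, Dirichlet solutions in $Q_r(X)$ satisfy $\norm u_{X,\rho}\le m_r(X)\norm u_{X,r}$, and solutions in $Q_r(X)$ satisfy $\norm{Du}_{X,\rho}\le h_r(X)\norm{Du}_{X,r}$.
\end{lemma}
\begin{proof}
By scaling and covering, it is enough to take $r=1$ and to construct the two functions on $Q_{1/16}$, where $Q_\sigma=Q_\sigma(0)$. By Lemma~\ref{lemstd}(a), the square integrable Dirichlet solutions in $Q_\sigma$ form a closed subspace $\mathcal X_\sigma$ of $L^2(Q_\sigma)$. We first show that restriction from $\mathcal X_{1/2}$ to $\mathcal X_{1/4}$ has Hilbert--Schmidt norm at most $C$. We may assume that $\Omega'=\Omega\cap B_1$ is nonempty.

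Let $1/4\le\sigma'<\sigma\le1/2$ with $\sigma-\sigma'=1/(4n+8)$. Let $u\in\mathcal X_\sigma$ have norm one, and take a cutoff $\zeta\in C_c^\infty(Q_\sigma)$ equal to $1$ on $Q_{\sigma'}$. The norms of $\zeta u$ in $L^2(\bR;H^1_0(\Omega'))$ and of $(\zeta u)_t$ in $L^2(\bR;H^{-1}(\Omega'))$ are at most $C$. The Dirichlet eigenvalues of $-\Delta$ on $\Omega'$ satisfy $\mu_j\ge cj^{2/n}$, because $\Omega'\subset B_1$. Expand $\zeta u$ in the eigenfunctions and in the sine basis of $L^2(-1,1)$. The coefficients satisfy
\[
\sum_{j,l\ge1}\max(\mu_j,l)|c_{jl}|^2\le\sum_{j,l\ge1}(\mu_j+l^2/\mu_j)|c_{jl}|^2\le C .
\]
For $L\ge1$, at most $CL^{(n+2)/2}$ pairs have $\max(\mu_j,l)\le L$. If their coefficients vanish, then $\norm u_{L^2(Q_{\sigma'})}\le CL^{-1/2}$. Use this $n+2$ times. Restriction from $\mathcal X_{1/2}$ to $\mathcal X_{1/4}$ then has norm at most $CL^{-(n+2)/2}$ on a subspace of codimension at most $CL^{(n+2)/2}$. Its $k$-th singular value is therefore at most $C/k$, which proves the claim.

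Let $(u_k)$ be an orthonormal basis of $\mathcal X_{1/2}$, and let $F=\sum|u_k|^2$. By Lemma~\ref{lemstd}(a),
\[
\norm F_{L^{q/2}(Q_{1/8})}\le\sum_k\norm{u_k}_{L^q(Q_{1/8})}^2\le C\sum_k\norm{u_k}_{L^2(Q_{1/4})}^2\le C .
\]
Every $u\in\mathcal X_{1/2}$ satisfies $|u|^2\le F\norm u^2_{L^2(Q_{1/2})}$ a.e. For $X\in Q_{1/16}$ we have $Q_{1/16}(X)\subset Q_{1/8}$ and $Q_{1/2}\subset Q_1(X)$. So we can take $m_1^2=C+C\mathcal M(F1_{Q_{1/8}})$, where $\mathcal M$ is the parabolic maximal operator, which is bounded on $L^{q/2}$.

For $h_1$, take $\Omega=\bR^n$ and $F=\sum|Du_k|^2$. This function is bounded in $L^{p_0/2}(Q_{1/8})$ by Lemma~\ref{lemstd}(c). We argue in the same way, after subtracting the mean of $u$ and using Lemma~\ref{lemstd}(b).
\end{proof}

\begin{lemma}\label{lemloc}
Let $X=(t,x)$, $s<t$, and $r=\sqrt{t-s}\le d/2$. Let $w$ be a solution in $(s,s+2r^2)\times B_d(x)$ with $Dw\in L^2$ and $w\in C([s,s+2r^2];L^2(B_d(x)))$. Then
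\[
\norm w_{X,r}\le C\norm{w(s)}_{L^\infty(B_d(x))}+Cr^{-n/2}e^{-d/r}\max_\tau\norm{w(\tau)}_{L^2(B_d(x))}.
\]
\end{lemma}
\begin{proof}
Let $\omega(z)=(e^{-|z-x|/r}-e^{-d/r})_+$ and $I(\tau)=\int\omega^2|w(\tau)|^2$. Testing with $\omega^2w$ gives
\[
I'\le 2\nu\int|D\omega|^2|w|^2\le Cr^{-2}\big(I+e^{-2d/r}\norm{w(\tau)}^2_{L^2(B_d(x))}\big).
\]
We have $\int\omega^2\le Cr^n$, and $\omega\ge e^{-1}-e^{-2}$ on $B_r(x)$. Now apply Gronwall's inequality.
\end{proof}

\subsection{Main results}
In the next three theorems, $A$ is subject only to \eqref{ell} and $\Omega$ is arbitrary.

\begin{theorem}\label{thmP}
For all $R>0$ and $Z\in\bR^{n+1}$,
\begin{equation}\label{main}
\fint_{Q_R(Z)}\big(M_R^{2+4/n}+H_R^2\big)\le C(n,N,\lambda,\Lambda).
\end{equation}
Almost every point of $\U$ is regular. For $0<\rho<r\le R$, all solutions in $Q_r^-(X)$ satisfy \eqref{PH} with $\mu_0=1$ and $C_0=CH_R(X)^2$.
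\end{theorem}

\begin{theorem}\label{thmG}
There is a Green's matrix $\Gamma\in L^1_{loc}(\U\times\U)$, unique up to null sets, which vanishes for $t\le s$ and has the following property: for all $f\in C_c^\infty(\U)$, the function
\begin{equation}\label{rep}
u(X)=\int_\U\Gamma(X,Y)f(Y)\,dY
\end{equation}
belongs to $\rV(\U)$ and solves $\cL u=f$. It can be defined on all of $\cR\times\cRt$ so that the following statements hold.

\textup{(a)} Let $Y\in\cRt$. Then $(1-\eta)\Gamma(\cdot,Y)\in\rV(\U)$ whenever $\eta\in C_c^\infty(\bR^{n+1})$ equals $1$ near $Y$, and the columns $\Gamma_k$ of $\Gamma(\cdot,Y)$ satisfy
\begin{equation}\label{delta}
\int_\U(-\Gamma_k\cdot\phi_t+AD\Gamma_k\cdot D\phi)=\phi^k(Y)\qquad\forall\phi\in C_c^\infty(\U).
\end{equation}
For every $r>0$, with $M=\Mt_r(Y)$,
\begin{gather}
\norm{\Gamma(\cdot,Y)}_{L^{2+4/n}(\U\setminus\overline Q_r(Y))}+\tri{\Gamma(\cdot,Y)}_{\U\setminus\overline Q_r(Y)}\le CMr^{-n/2},\label{E1}\\
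\norm{\Gamma(\cdot,Y)}_{L^p(Q_r(Y))}\le C_pMr^{-n+(n+2)/p}\qquad\forall p\in[1,\tfrac{n+2}n),\label{E2}\\
\norm{D\Gamma(\cdot,Y)}_{L^p(Q_r(Y))}\le C_pMr^{-n-1+(n+2)/p}\qquad\forall p\in[1,\tfrac{n+2}{n+1}),\label{E3}\\
|\{X\in\U:|\Gamma(X,Y)|>M\tau\}|\le C\tau^{-\frac{n+2}n}\qquad\forall\tau\ge r^{-n},\label{E4}\\
|\{X\in\U:|D_x\Gamma(X,Y)|>M\tau\}|\le C\tau^{-\frac{n+2}{n+1}}\qquad\forall\tau\ge r^{-n-1}.\label{E5}
\end{gather}

\textup{(b)} For $X\in\cR$, the function $\Gamma(X,\cdot)^T$ has the same properties with respect to $\cLt$, with $M=M_r(X)$.

\textup{(c)} Let $s\in\bR$, $g\in L^2(\Omega)$, and $u=S(\cdot,s)g$. For every $X\in\cR$ with $t>s$,
\begin{equation}\label{cauchy}
u(X)=\int_\Omega\Gamma(X,s,y)g(y)\,dy .
\end{equation}
If $g$ is continuous at $x_0\in\Omega$, then $|u(X)-g(x_0)|/M_{\sqrt{t-s}}(X)\to0$ as such $X$ tend to $(s,x_0)$.
\end{theorem}

Time slices, as in \eqref{cauchy}, always refer to the representative that is continuous in time with values in $L^2(\Omega)$, away from the time of the pole.

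\begin{theorem}\label{thmA}
Let $X\in\cR$, $Y\in\cRt$, $t>s$, and $r=\sqrt{t-s}$. Then, with $\kappa=\lambda/(12\Lambda^2)$,
\begin{equation}\label{gauss}
|\Gamma(X,Y)|\le C\,M_r(X)\,\Mt_r(Y)\,(t-s)^{-n/2}e^{-\kappa|x-y|^2/(t-s)} .
\end{equation}
Moreover,
\begin{gather}
\Gamma(X,Y)=\int_\Omega\Gamma(X,\tau,z)\Gamma(\tau,z,Y)\,dz\qquad\forall\tau\in(s,t),\label{semi}\\
\int_{\bR^n}\Gamma(X,\tau,z)\,dz=I\qquad\forall\tau<t,\quad\text{if }\Omega=\bR^n.\label{cons}
\end{gather}
For almost every $(X,Y)$ with $t>s$, the bound \eqref{gauss} also holds
\begin{itemize}
\item for $D_x\Gamma$, with $H_r(X)/r$ in place of $M_r(X)$, if $r\le d_X$;
\item for $D_y\Gamma$, with $\Ht_r(Y)/r$ in place of $\Mt_r(Y)$, if $r\le d_Y$;
\item for $D_xD_y\Gamma$, with both replacements, if $r\le\min(d_X,d_Y)$.
\end{itemize}
\end{theorem}

\begin{remark}
Under (PH), every point of $\U$ is regular and $M_r(X)$ is uniformly bounded for $r<\min(d_X,R_c)$, by \cite[Lemma 2.6]{CDK} and its proof. If both $\cL$ and $\cLt$ have (PH), the two theorems therefore give back the estimates of \cite[Theorems 2.7 and 2.11]{CDK}, with the range of $\tau$ in \eqref{E5} written in its scale invariant form.
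\end{remark}

\begin{corollary}
For every cylinder $Q=Q_R(Z)$ and every $L\ge1$, there is a set $E\subset Q$ with $|E|\le CL^{-2-4/n}|Q|$ such that
\[
|\Gamma(X,Y)|\le CL^2(t-s)^{-n/2}e^{-\kappa|x-y|^2/(t-s)}\qquad\forall X,Y\in(Q\cap\U)\setminus E,\quad t>s .
\]
\end{corollary}
\begin{proof}
Remove the null set $\U\setminus(\cR\cap\cRt)$ and the set where $M_{2R}+\Mt_{2R}>L$. Then use \eqref{main} and \eqref{gauss}.
\end{proof}

\begin{corollary}
Let $n\ge3$, let $A$ be independent of $t$, and let $\Omega$ have diameter $R<\infty$. Then the Dirichlet Green's matrix of $-\dv AD$ in $\Omega$ satisfies
\[
|G(x,y)|\le C\,M_R(x)\,\Mt_R(y)\,|x-y|^{2-n}\qquad\text{for a.e. }(x,y)\in\Omega\times\Omega .
\]
\end{corollary}
\begin{proof}
Here $M_R$, $\Mt_R$, $\cR$, and $\cRt$ are invariant under time translations. The inverse of the elliptic operator is $\int_0^\infty S(t,0)\,dt$, so $G=\int_0^\infty\Gamma(t,x,0,y)\,dt$. For $t\le R^2$ use \eqref{gauss}. Poincar\'e's inequality gives $\norm{S(t,s)}\le e^{-c(t-s)/R^2}$. Together with \eqref{semi} and \eqref{E1}, this bounds the integrand by $CM_R(x)\Mt_R(y)R^{-n}e^{-ct/R^2}$ for $t>R^2$.
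\end{proof}

\begin{theorem}\label{thmS}
For every $n\ge1$ and $\sigma>0$ there is a strongly parabolic system with $N=2$ and $\Omega=\bR^n$ for which $\sup_RM_R\equiv\infty$ and the following statements hold for all $R>0$.

\textup{(a)} $M_R\notin L^{q+\sigma}_{loc}$, $H_R\notin L^{2+\sigma}_{loc}$, and the origin is not regular.

\textup{(b)} The function $X\mapsto\tri{\Gamma(X,\cdot)}_{\U\setminus\overline Q_R(X)}$ is not in $L^{q+\sigma}_{loc}$.

\textup{(c)} Let $W,W'\ge0$ be measurable, with $\sup_Z\int_{Q_1(Z)}W'<\infty$, and let $\kappa'>0$. If
\[
|\Gamma(X,Y)|\le W(X)W'(Y)(t-s)^{-n/2}e^{-\kappa'|x-y|^2/(t-s)}
\]
for a.e.\ $(X,Y)$ with $0<t-s<R^2$, then $W\notin L^{q+\sigma}_{loc}$.
\end{theorem}

The ellipticity constants of this system depend on $\sigma$. We do not determine the best exponents for a fixed ratio $\Lambda/\lambda$.

\section{Proof of Theorem \ref{thmP}: the interior estimate}\label{sec3}
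By scaling we assume $R=1$. In this section we bound $H_1$, and $\Omega$ plays no role.

\subsection{A stopping time decomposition}
A \emph{dyadic cube} is a set
\[
K=4^{-k}[l,l+1)\times2^{-k}(j+[0,1)^n),\qquad k\ge0,\quad l\in\mathbb Z,\quad j\in\mathbb Z^n .
\]
Its side is $\ell(K)=2^{-k}$. We shall build a family $\cT$ by generations. The first generation consists of all cubes of side $1$. Each $T\in\cT$ has a set of disjoint proper dyadic subcubes, its \emph{successors}, which belong to the next generation. We say that $T$ \emph{governs} a dyadic cube $K\subset T$ if no successor of $T$ contains $K$.

\begin{lemma}\label{lemcor}
Let $0<\epsilon<1$. There is such a family $\cT$ with
\begin{equation}\label{pack}
\sum_{T\in\cT,\ T\subset T_0}|T|\le C\epsilon^{-2}\qquad\text{whenever }\ell(T_0)=1,
\end{equation}
and with the following property. For each $T\in\cT$ there are a constant matrix $\bar A$ with $|\bar A|\le C$, and solutions $\Phi_\xi$ in the interior of $T$ which depend linearly on $\xi\in\bR^{N\times n}$, such that
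\begin{equation}\label{corr}
\fint_K|D\Phi_\xi|^2\le C|\xi|^2,\qquad
\Big|\fint_KD\Phi_\xi-\xi\Big|+\Big|\fint_KAD\Phi_\xi-\bar A\xi\Big|\le C\epsilon|\xi|
\end{equation}
for every $K$ governed by $T$. The constant $C$ does not depend on $\epsilon$.
\end{lemma}
\begin{proof}
Let $\mathcal G(K)\subset L^2(K;\bR^{Nn})$ be the space of square integrable gradients of solutions in the interior of $K$. It is closed by Lemma~\ref{lemstd}(b). Consider the $Nn\times2Nn$ matrix function $b=(I\ \ A^T)$, so that $b^TF=(F,AF)$. Let $G_K$ be the matrix function whose columns are the orthogonal projections of the columns of $b$ onto $\mathcal G(K)$. Thus
\begin{equation}\label{proj}
\int_KG_K^TF=\int_Kb^TF\qquad\forall F\in\mathcal G(K).
\end{equation}
With $|\cdot|$ denoting the Frobenius norm, put
\[
J_K=\fint_KG_K^TG_K=\fint_Kb^TG_K,\qquad\Psi(K)=\tr J_K+|J_K|^2 .
\]
The matrix $J_K$ is symmetric and nonnegative, and $\tr J_K=\fint_K|G_K|^2\le\fint_K|b|^2$. Hence $0\le\Psi\le C$. For $K\subset T$ define
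\[
\delta(K,T)=\fint_K|G_K-G_T|^2+|J_K-J_T|^2 .
\]

Let $K$ run through a finite partition of $T$ into dyadic cubes. The columns of $G_T$ restrict to elements of $\mathcal G(K)$, so \eqref{proj} gives $\sum_K\int_KG_K^TG_T=|T|J_T$. Therefore
\[
E:=\sum_K\int_K(G_K-G_T)^T(G_K-G_T)=\sum_K|K|J_K-|T|J_T ,
\]
and consequently
\[
\sum_K|K|\,|J_K-J_T|^2=\sum_K|K|\,|J_K|^2-|T|\,|J_T|^2-2\tr(J_TE).
\]
Both $J_T$ and $E$ are nonnegative, so $\tr(J_TE)\ge0$. Adding the trace of the first identity to the second, we get
\begin{equation}\label{mono}
\sum_K|K|\,\delta(K,T)\le\sum_K|K|\Psi(K)-|T|\Psi(T).
\end{equation}

Let the successors of $T$ be the maximal dyadic cubes $K\subset T$ with $\delta(K,T)>\epsilon^2$. To prove \eqref{pack}, fix $k$ and start from the partition $\{T_0\}$. As long as the partition contains some $T\in\cT$ with $\ell(T)>2^{-k}$, replace $T$ by its successors of side at least $2^{-k}$, together with the cubes of side $2^{-k}$ which fill the rest of $T$. By \eqref{mono}, each replacement increases $\sum|K|\Psi(K)$ by at least $\epsilon^2$ times the total measure of the successors used. This sum stays in $[0,C]$. Letting $k\to\infty$ gives \eqref{pack}.

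If $T$ governs $K$, then $\delta(K,T)\le\epsilon^2$, and so
\begin{equation}\label{gov}
\fint_K|G_T|^2\le C,\qquad\Big|\fint_Kb^TG_T-J_T\Big|\le C\epsilon .
\end{equation}
Given $\xi$, let $w$ be the solution in $T$ which equals $\xi x$ on the parabolic boundary. Then $\fint_TDw=\xi$ and $\fint_T|Dw|^2\le C|\xi|^2$. With $e=(\xi,0)\in\bR^{2Nn}$, we obtain from \eqref{proj}
\[
|\xi|^2=\fint_Tbe\cdot Dw=\fint_TG_Te\cdot Dw\le C|\xi|\,(e\cdot J_Te)^{1/2}.
\]
So the upper left $Nn\times Nn$ block $J'$ of $J_T$ satisfies $J'\ge cI$. Put $e_\xi=((J')^{-1}\xi,0)$, and define $\bar A$ by $J_Te_\xi=(\xi,\bar A\xi)$. Let $\Phi_\xi$ be the solution of mean zero with $D\Phi_\xi=G_Te_\xi$. Then \eqref{gov} implies \eqref{corr}.
\end{proof}

\subsection{Estimates at good scales}
Let $0<r\le1$. We call $(X,r)$ \emph{good} if $Q_r(X)$ meets the boundary of no $T\in\cT$ with $\ell(T)\ge\epsilon r$. Each such $T$ then either contains $Q_r(X)$ or is disjoint from it. This applies to the cubes of side $1$, so there is a smallest $T(X,r)\in\cT$ containing $Q_r(X)$, and its side is at least $2r$. The same alternative gives two facts.
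\begin{itemize}
\item[(G1)] $T(X,r)$ governs every dyadic cube $K$ which meets $Q_r(X)$ and has $\epsilon r\le\ell(K)\le2r$. Indeed, a successor containing $K$ would contain $Q_r(X)$.
\item[(G2)] If $(X,r')$ is also good and $\epsilon r\le r'\le r$, then $T(X,r')=T(X,r)$. Indeed, $T(X,r')$ has side at least $\epsilon r$, so it contains $Q_r(X)$.
\end{itemize}
Let $\Phi_\xi$ and $\bar A$ belong to $T(X,r)$. Covering $Q_\rho(X)$ by cubes with side in $[\rho,2\rho)$, we get from (G1) and \eqref{corr}
\begin{equation}\label{Phi}
\norm{D\Phi_\xi}_{X,\rho}\le C|\xi|\qquad\text{for }\epsilon r\le\rho\le r .
\end{equation}

\begin{lemma}\label{lemstep}
There are $C_1$ and $0<\epsilon_0<\theta\le1/8$, depending only on $n,N,\lambda,\Lambda$, with the following property. Let $\epsilon\le\epsilon_0$, let $(X,r)$ be good, and let $u$ be a solution in $Q_r(X)$ with $Du\in L^2$. Then there is $\xi$ such that
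\[
|\xi|\le C_1\norm{Du}_{X,r},\qquad\norm{Du-D\Phi_\xi}_{X,\theta r}\le\tfrac12\norm{Du}_{X,r}.
\]
\end{lemma}
\begin{proof}
Write $Q_\rho=Q_\rho(0)$. Choose $C_1$ so that
\begin{equation}\label{const}
|Dv(0)|\le C_1,\qquad|v(X)-v(0)-Dv(0)x|\le C_1|X|_p^2\quad\text{in }Q_{1/2}
\end{equation}
whenever $\norm{Dv}_{0,1}\le1$ and $v$ solves in $Q_1$ a constant coefficient system with ellipticity constants $\lambda,\nu$. By Lemma~\ref{lemstd}(a) there is $C_2$ with $\norm{Dw}_{0,\rho}\le C_2\rho^{-1}\norm w_{0,2\rho}$ for all solutions $w$ in $Q_{2\rho}$. Set $\theta=\min(1/8,1/(16C_1C_2))$.

Suppose that no $\epsilon_0$ works. After rescaling the cylinders to $Q_1$, we have counterexamples $\epsilon_k\to0$, $A_k$, $\bar A_k$, $\Phi^k_\xi$, $u_k$ with $\norm{Du_k}_{0,1}=1$. Subtract from $u_k$ and $\Phi_\xi^k$ their means over $Q_1$. By Lemma~\ref{lemstd}(b) and the Aubin--Lions lemma, along a subsequence we have $\bar A_k\to\bar A$ and
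\[
u_k\to u,\qquad Du_k\rightharpoonup Du,\qquad A_kDu_k\rightharpoonup F\qquad\text{in }L^2(Q_1).
\]
By (G1), the inequalities \eqref{corr} hold on all rescaled cubes with side in $[\epsilon_k,2\epsilon_k)$ which meet $Q_1$. Approximating a test function by constants on these cubes, and using \eqref{Phi}, we find $D\Phi^k_\xi\rightharpoonup\xi$ and $A_kD\Phi_\xi^k\rightharpoonup\bar A\xi$. Any limit of $\Phi^k_\xi$ has gradient $\xi$, zero time derivative, and zero mean. Hence $\Phi_\xi^k\to\xi x$ in $L^2(Q_1)$.

Let $w_k$ be either $\Phi^k_\xi$ or $u_k-\Phi^k_\xi$. Denote by $w$ and $F_w$ the limits of $w_k$ and $A_kDw_k$, so that $w_t=\dv F_w$. For $0\le\zeta\in C_c^\infty(Q_1)$, the local energy identities for $w_k$ and for $w$ give
\begin{align*}
\int\zeta A_kDw_k\cdot Dw_k&=\int\tfrac12\zeta_t|w_k|^2-A_kDw_k\cdot(w_k\otimes D\zeta)\\
&\to\int\tfrac12\zeta_t|w|^2-F_w\cdot(w\otimes D\zeta)=\int\zeta F_w\cdot Dw .
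\end{align*}
By \eqref{ell} and weak lower semicontinuity,
\[
F_w\cdot Dw\ge\lambda|Dw|^2\quad\text{and}\quad F_w\cdot Dw\ge\nu^{-1}|F_w|^2\qquad\text{a.e.}
\]
The first choice of $w_k$ shows that $\bar A$ has ellipticity constants $\lambda,\nu$. The second shows that $|F-\bar A\xi|\le\nu|Du-\xi|$ a.e., for all rational $\xi$ and hence for all $\xi$ simultaneously. Therefore $F=\bar ADu$, and \eqref{const} applies to $u$. With $\xi=Du(0)$, we have $|\xi|\le C_1$ and
\[
\limsup_k\norm{Du_k-D\Phi^k_\xi}_{0,\theta}\le C_2\theta^{-1}\norm{u-u(0)-\xi x}_{0,2\theta}\le4C_1C_2\theta\le\tfrac14 .
\]
This is a contradiction.
\end{proof}

We now fix $\epsilon=\epsilon(n,N,\lambda,\Lambda)\le\epsilon_0$ so small that
\begin{equation}\label{eps}
8\sqrt n\,\epsilon\le1,\qquad 4\epsilon^2r^2\int_{Q_{r/2}(X)}|Du|^2\le\theta^{n+2}\int_{Q_r(X)}|u|^2
\end{equation}
for all Dirichlet solutions in all cylinders $Q_r(X)$. This is possible by Lemma~\ref{lemstd}(a), and it will be used in Section~\ref{sec4}. Put $r_j=\theta^j$ for $j\ge0$.

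\begin{lemma}\label{lemrun}
Suppose that $(X,r_j)$ is good for $i\le j<k$. Then all solutions in $Q_{r_i}(X)$ satisfy $\norm{Du}_{X,r_k}\le C\norm{Du}_{X,r_i}$.
\end{lemma}
\begin{proof}
We may assume $k>i$ and $\norm{Du}_{X,r_i}=1$. By (G2), the same solutions $\Phi_\xi$ serve at all these scales. Put $u_i=u$ and $u_{j+1}=u_j-\Phi_{\xi_j}$, where $\xi_j$ is given by Lemma~\ref{lemstep} for $u_j$ at scale $r_j$. Then $\norm{Du_j}_{X,r_j}\le2^{i-j}$ and $|\xi_j|\le C_12^{i-j}$. Thus $u=u_k+\Phi_\xi$ with $|\xi|\le2C_1$. Apply \eqref{Phi} with $r=r_{k-1}$ and $\rho=r_k$.
\end{proof}

\subsection{Summation over the bad scales}\label{secsum}
Let $E_j$ be the set of all $X$ for which $(X,r_j)$ is not good. We claim that
\begin{equation}\label{supH}
H_1\le C+C\sup_j1_{E_j}h_{r_j}.
\end{equation}
Let $u$ be a solution in $Q_r(X)$ with $r\le1$, and choose $i$ with $\theta r<r_i\le r$. Let $k\ge i$ be the first index with $X\in E_k$; if there is none, put $r_k=0$. Lemma~\ref{lemrun} gives $\norm{Du}_{X,\rho}\le C\norm{Du}_{X,r}$ for all positive $\rho\in[r_k,r]$. For $\rho<r_k$ we also use Lemma~\ref{lemone} at scale $r_k$. This proves \eqref{supH}.

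Let $E_j^*$ be the $r_j$-neighborhood of $E_j$ for the parabolic distance. By Fubini's theorem and Lemma~\ref{lemone},
\begin{equation}\label{fub}
\int_{E_j\cap Q_1(Z)}h_{r_j}^2\le\int_{E_j^*\cap Q_2(Z)}\Big(\fint_{Q_{r_j}(Y)}h_{r_j}^2\Big)dY\le C|E_j^*\cap Q_2(Z)| .
\end{equation}
The set $E_j^*$ is covered by the $2r_j$-neighborhoods of the boundaries of those $T\in\cT$ for which $r_j\le\ell(T)/\epsilon$. Each neighborhood has measure at most $Cr_j\ell(T)^{n+1}$, and it meets $Q_2(Z)$ only if $T$ lies in one of a bounded number of cubes of side $1$. Summing over these $T$ and using \eqref{pack}, we get
\begin{equation}\label{bad}
\sum_j|E_j^*\cap Q_2(Z)|\le C\sum_T\ \sum_{r_j\le\ell(T)/\epsilon}r_j\ell(T)^{n+1}\le C\sum_T|T|\le C .
\end{equation}
By \eqref{supH}--\eqref{bad}, $\int_{Q_1(Z)}H_1^2\le C$.

\section{Proof of Theorem \ref{thmP}: general domains}\label{sec4}
To bound $M_1$, we show that at most scales the complement of $\Omega$ is either negligible or so large that it makes Dirichlet solutions decay.

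\subsection{Removing a small obstacle}
\begin{lemma}\label{lemcomp}
There is $\beta=\beta(n,N,\lambda,\Lambda)>0$ with the following property. Suppose that a scalar function $0\le\phi\in H^1_0(\Omega)$ satisfies
\[
\fint_{B_r(x)}\phi=1,\qquad r^2\fint_{B_r(x)}|D\phi|^2\le\delta^2 .
\]
Then for every Dirichlet solution $u$ in $Q_r(X)$ there is a solution $v$ in $Q_{r/4}(X)$ with $\norm{u-v}_{X,r/4}\le C\delta^\beta\norm u_{X,r}$.
\end{lemma}
\begin{proof}
We may assume $X=0$, $r=1$, and $\norm u_{0,1}=1$. We may also assume $\delta\le1$, since otherwise $v=0$ will do. Take a cutoff $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{3/4}$. Let $\psi$ minimize $\int|D\psi|^2$ among all $\psi\in H^1_0(B_1)$ with $\psi\ge\chi(1-\phi)$. Then $\psi$ is superharmonic. By truncation and Poincar\'e's inequality,
\[
0\le\psi\le1,\qquad\norm\psi_{H^1}\le C\delta,\qquad 0\le1-\psi\le\phi\ \text{ in }B_{3/4}.
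\]
For $\eta\in C_c^\infty(B_1)$ and $\psi_a=\psi+a$, $a>0$, testing the superharmonicity with $\eta^2\psi_a^{-1/2}$ gives
\[
\int\eta^2\psi_a^{-3/2}|D\psi|^2\le4\int\eta\,\psi_a^{-1/2}D\psi\cdot D\eta .
\]
By the Cauchy--Schwarz inequality and Fatou's lemma,
\begin{equation}\label{hardy}
\norm{\eta\,\psi^{-3/4}D\psi}_{L^2(\{\psi>0\})}\le4\norm{\psi^{1/4}D\eta}_{L^2}\qquad\forall\eta\in H^1_0(B_1).
\end{equation}
Since $D\psi=0$ a.e.\ on $\{\psi=0\}$, multiplication by $1-\psi$ is bounded on $H^1_0(B_1)$. It maps $H_0^1(B_{3/4})$ into $H^1_0(\Omega)$, because $|(1-\psi)\eta|\le\norm\eta_\infty\phi$ for $\eta\in C_c^\infty(B_{3/4})$.

Let $\zeta\in C_c^\infty(Q_{1/2})$ be a cutoff equal to $1$ on $Q_{1/4}$, and let $w=\zeta u$. Then $\cL w=f+\dv g$ in $\U$, where
\[
f=\zeta_tu-(ADu)D\zeta,\qquad g=-A(u\otimes D\zeta).
\]
These two functions vanish in $Q_{1/4}$. The $L^2$ norms of $f$, $g$, $Dw$ and the $L^q$ norm of $w$ are at most $C$. Let $v$ be the energy solution of $\cL v=f+\dv g$ in all of $\bR^{n+1}$ which vanishes for $t<-1$. It is a solution in $Q_{1/4}$.

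Take $F\in L^2(Q_{1/4})$ of norm one. Let $z$ be the energy solution of $\cLt z=F$ in $\bR^{n+1}$ which vanishes for $t>1$. Then $\int F\cdot v=\int f\cdot z-g\cdot Dz$. By Lemma~\ref{lemstd}(c), the norms of $z$ and $Dz$ in $L^{p_0}(Q_1)$ are at most $C$.

Let $\chi'\in C_c^\infty(B_{3/4})$ equal $1$ on $B_{1/2}$. We test the equation for $w$ with $(1-\psi)\chi'z$ and the equation for $z$ with $(1-\psi)w$, after mollifying both test functions in time with the same even kernel. Since $\psi$ does not depend on $t$, the two terms with time derivatives are equal. Subtracting and removing the mollification, we get
\[
\int(1-\psi)(F\cdot w-f\cdot z)=\int AD\big((1-\psi)w\big)\cdot Dz-(ADw+g)\cdot D\big((1-\psi)z\big).
\]
Hence
\begin{align*}
\int F\cdot(w-v)={}&\int\psi\,(F\cdot w-f\cdot z+g\cdot Dz)\\
&+\int(ADw+g)\cdot(z\otimes D\psi)-\int A(w\otimes D\psi)\cdot Dz .
\end{align*}
In the second integral on the right we use \eqref{hardy} for $\chi'z$. In the third we write $|w||D\psi||Dz|=(|w|\psi^{-3/4}|D\psi|)(\psi^{3/4}|Dz|)$ and use \eqref{hardy} for $w$. As $\psi\le1$, we obtain
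\[
\Big|\int F\cdot(w-v)\Big|\le C\norm{\psi^{1/4}(|w|+|z|+|Dz|)}_{L^2(Q_1)}\le C\norm{\psi^{1/4}}_{L^{2p_0/(p_0-2)}(B_1)}\le C\delta^\beta
\]
with $\beta=\min(1/4,1-2/p_0)$. Since $w=u$ in $Q_{1/4}$, the lemma follows.
\end{proof}

\subsection{A second stopping time}
Here $P$ and $P'$ denote ordinary dyadic cubes in $\bR^n$ of side at most $1$. We call $P$ \emph{absorbing} if
\[
\int_P\phi^2\le\ell(P)^2\int_P|D\phi|^2\qquad\forall\phi\in H^1_0(\Omega).
\]
We build a family $\cP$ by generations, starting with all cubes of side $1$. If $P$ is absorbing, its successors are its maximal dyadic subcubes which are not absorbing. All cubes governed by $P$ are then absorbing.

If $P$ is not absorbing, choose $\phi_P\in H_0^1(\Omega)$ which violates the inequality, with $\phi_P\ge0$ and $\fint_P\phi_P=1$. Poincar\'e's inequality gives $\fint_P\phi_P^2\le1+\pi^{-2}\fint_P\phi_P^2$, so $\fint_P\phi_P^2\le2$. The function
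\[
g_P=\phi_P-\tfrac12-\tfrac1{16}\big(\phi_P^2+\ell(P)^2|D\phi_P|^2\big)
\]
therefore satisfies $\fint_Pg_P\ge1/4$ and $g_P\le4$. Let the successors of $P$ be the maximal $P'\subset P$ with $\int_{P'}g_P\le0$. The part $V$ of $P$ outside them satisfies $|P|/4\le\int_Vg_P\le4|V|$. If $P$ governs $P'$, then $\fint_{P'}g_P>0$. By Jensen's inequality this forces $\fint_{P'}\phi_P<16$, and hence
\begin{equation}\label{wit}
\fint_{P'}\phi_P\ge\tfrac12,\qquad\fint_{P'}|D\phi_P|^2\le256\,\ell(P)^{-2}.
\end{equation}

In both cases, the successors of the successors of $P$ cover at most $15/16$ of $P$. Therefore
\begin{equation}\label{pack2}
\sum_{P\in\cP,\ P\subset P_0}|P|\le32\qquad\text{whenever }\ell(P_0)=1 .
\end{equation}
We call $(X,r)$ \emph{very good} if it is good and $B_r(x)$ meets the boundary of no $P\in\cP$ with $\ell(P)\ge\epsilon r$. Let $P(x,r)$ be the smallest member of $\cP$ containing $B_r(x)$. The analogues of (G1) and (G2) hold, for the same reasons.

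\begin{lemma}\label{lemrun2}
Suppose that $(X,r_j)$ is very good for $i\le j<k$. Then all Dirichlet solutions in $Q_{r_i}(X)$ satisfy $\norm u_{X,r_k}\le C\norm u_{X,r_i}$.
\end{lemma}
\begin{proof}
Assume $k>i$. The cube $P=P(x,r_j)$ is the same for $i\le j<k$, and $\ell(P)\ge r_i$. We omit $X$ from the notation.

Suppose that $P$ is absorbing. The cubes with side in $[\epsilon r_j,2\epsilon r_j)$ which meet $B_{r_{j+1}}(x)$ are absorbing and lie in $B_{r_j/2}(x)$. Summing over them and using \eqref{eps}, we get
\[
\int_{Q_{r_{j+1}}}|u|^2\le4\epsilon^2r_j^2\int_{Q_{r_j/2}}|Du|^2\le\theta^{n+2}\int_{Q_{r_j}}|u|^2 .
\]
That is, $\norm u_{r_{j+1}}\le\norm u_{r_j}$, and we are done.

Suppose that $P$ is not absorbing. Apply \eqref{wit} to the cubes with side in $[\epsilon r_j,2\epsilon r_j)$ which meet $B_{r_j}(x)$; one of them lies inside this ball. It follows that a multiple of $\phi_P$ satisfies the hypothesis of Lemma~\ref{lemcomp} at scale $r_j$, with $\delta=Cr_j/\ell(P)\le C\theta^{j-i}$. Let $v$ be the resulting solution. If $l\ge1$ and $j+l\le k$, then Lemmas~\ref{lemstd} and~\ref{lemrun} give
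\[
[v]_{r_{j+l}}\le Cr_{j+l}\norm{Dv}_{r_{j+l}}\le Cr_{j+l}\norm{Dv}_{r_{j+1}}\le C\theta^l[v]_{r_j/4},
\]
with $C$ independent of $l$. Fix $l=l(n,N,\lambda,\Lambda)$ large, and put $L=\theta^{-l(n+2)/2}$. Then
\[
[u]_{r_{j+l}}\le\tfrac12[u]_{r_j}+C\theta^{\beta(j-i)}\norm u_{r_j},\qquad
\norm u_{r_{j+l}}\le\norm u_{r_j}+L[u]_{r_j},
\]
where the second inequality is the triangle inequality. So $a_j=\norm u_{r_j}+2L[u]_{r_j}$ satisfies $a_{j+l}\le(1+C\theta^{\beta(j-i)})a_j$. The product of these factors over $j=i,i+l,\dots$ is bounded. The remaining steps, fewer than $l$ in number, cost at most a factor $L$.
\end{proof}

\subsection{Conclusion}
We repeat Section~\ref{secsum}, now with $E_j$ the set where $(X,r_j)$ is not very good. Lemmas~\ref{lemrun2} and~\ref{lemone} give $M_1\le C+C\sup_j1_{E_j}m_{r_j}$. Each $P\in\cP$ with $r_j\le\ell(P)/\epsilon$ adds at most $Cr_j\ell(P)^{n-1}$ to $|E_j^*\cap Q_2(Z)|$, so \eqref{bad} remains true by \eqref{pack2}. Using \eqref{fub} with $m_{r_j}^q$ in place of $h_{r_j}^2$, we get $\int_{Q_1(Z)}M_1^q\le C$. This proves \eqref{main}.

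If $H_1(X)<\infty$, then $[u]_{X,\rho}=O(\rho)$ for every solution near $X$, by Lemma~\ref{lemstd}(b). The means of $u$ over $Q_\rho(X)$ then converge, and $u$ has a value at $X$. So almost every point of $\U$ is regular.

Finally, let $u$ be a solution in $Q_r^-(X)$ with $Du\in L^2$ and mean zero. Take a cutoff $\zeta\in C_c^\infty(Q_r(X))$ equal to $1$ on $Q_{r/2}(X)$. Continue $\zeta u$ beyond time $t$ by solving the homogeneous Cauchy problem in $\bR^n$. The result $w$ is a solution in $Q_{r/2}(X)$. By the energy inequality and Lemma~\ref{lemstd}(b), $\int|Dw|^2\le C\int_{Q^-_r(X)}|Du|^2$. The definition of $H_R$, applied to $w$, gives \eqref{PH} for $\rho<r/2$. The other values of $\rho$ are trivial. \qed

\section{Proof of Theorem \ref{thmG}}\label{sec5}
\subsection{Construction of the Green's matrix}
Let $X\in\cR$, $s<t$, and $r=\sqrt{t-s}$. Let $\psi$ be bounded and Lipschitz, with $|D\psi|\le\gamma$ and $\psi(x)=0$. For $g\in L^2(\Omega)$, the function $u=S(\cdot,s)g$ is a Dirichlet solution in $Q_r(X)$. By \eqref{davies},
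\begin{equation}\label{avg}
\norm u_{X,r}\le Cr^{-n/2}e^{\gamma r+2\nu\gamma^2r^2}\norm{e^{-\psi}g}_{L^2}\le Cr^{-n/2}e^{3\nu\gamma^2r^2}\norm{e^{-\psi}g}_{L^2}.
\end{equation}
By \eqref{value} and the Riesz representation theorem, there is a matrix function $\Gamma'(X,s,\cdot)\in L^2(\Omega)$ with $u(X)=\int\Gamma'(X,s,y)g(y)\,dy$ for all $g$, and
\begin{equation}\label{w1}
\norm{e^\psi\Gamma'(X,s,\cdot)}_{L^2}\le CM_r(X)r^{-n/2}e^{3\nu\gamma^2r^2}.
\end{equation}
In the same way, for $Y\in\cRt$ and $t>s$ there is $\Gamma''(t,\cdot,Y)\in L^2(\Omega)$ such that the value of $S(t,\cdot)^*g$ at $Y$ is $\int\Gamma''(t,x,Y)^Tg(x)\,dx$. If $\psi(y)=0$, then
\begin{equation}\label{w2}
\norm{e^\psi\Gamma''(t,\cdot,Y)}_{L^2}\le C\,\Mt_r(Y)r^{-n/2}e^{3\nu\gamma^2r^2}.
\end{equation}

For $s<\tau<t$, the evolution property gives, column by column,
\[
\Gamma''(t,\cdot,Y)=S(t,\tau)\Gamma''(\tau,\cdot,Y),\qquad
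\Gamma'(X,s,\cdot)^T=S(\tau,s)^*\,\Gamma'(X,\tau,\cdot)^T .
\]
So $\Gamma''(\cdot,Y)$ is an energy solution after any time $\tau>s$, and similarly for $\Gamma'(X,\cdot)^T$ and the transpose. If $X\in\cR$ and $Y\in\cRt$, then the value of $\Gamma''(\cdot,Y)$ at $X$ and the value of $\Gamma'(X,\cdot)$ at $Y$ are both equal to
\begin{equation}\label{def}
\Gamma(X,Y):=\int_\Omega\Gamma'(X,\tau,z)\Gamma''(\tau,z,Y)\,dz .
\end{equation}
In particular, this does not depend on $\tau\in(s,t)$. We put $\Gamma=0$ for $t\le s$. Since $\cR$ and $\cRt$ have full measure, we may drop the primes. The identities \eqref{cauchy} and \eqref{semi} now hold by construction.

Fix $\tau$ and an orthonormal basis $(e_k)$ of $L^2(\Omega;\bR^N)$. Put $u_k=S(\cdot,\tau)e_k$ and $v_k=S(\tau,\cdot)^*e_k$. By Parseval's identity,
\begin{equation}\label{series}
\Gamma(X,Y)=\sum_ku_k(X)\otimes v_k(Y)\qquad\text{for }s<\tau<t .
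\end{equation}
Hence $\Gamma$ is jointly measurable.

\subsection{Proof of the estimates}
By symmetry it is enough to treat (a). Take $\psi=\gamma\min(|\cdot-y|,d)$ in \eqref{w2}, with $\gamma=d/(6\nu(t-s))$. This gives
\begin{equation}\label{tail}
\norm{\Gamma(t,\cdot,Y)}_{L^2(\Omega\setminus B_d(y))}\le C\,\Mt_{\sqrt{t-s}}(Y)\,(t-s)^{-n/4}e^{-\kappa d^2/(t-s)}\qquad\forall d\ge0 .
\end{equation}
Fix $r>0$ and $M=\Mt_r(Y)$. For $s<t\le s+r^2$, it follows that the $L^2$ norm of $\Gamma(t,\cdot,Y)$ on the slice of $\U\setminus Q_{r/2}(Y)$ is at most $CMr^{-n/2}$, and tends to $0$ as $t\downarrow s$.

Let $\eta_r\in C_c^\infty(Q_r(Y))$ be a standard cutoff equal to $1$ on $Q_{r/2}(Y)$. Test the equation with $(1-\eta_r)^2\Gamma(\cdot,Y)$, starting from a time which decreases to $s$. We find that $(1-\eta_r)\Gamma(\cdot,Y)\in\rV(\U)$ and
\[
\tri{(1-\eta_r)\Gamma(\cdot,Y)}_\U^2\le Cr^{-2}\int_{Q_r(Y)\setminus Q_{r/2}(Y)}|\Gamma(\cdot,Y)|^2\le CM^2r^{-n}.
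\]
With \eqref{emb}, this proves \eqref{E1}. It also proves the first assertion of (a), since $1-\eta=(1-\eta)(1-\eta_r)$ for small $r$.

The estimate \eqref{E1} holds with the same $M$ at every radius $\rho\le r$. H\"older's inequality on the sets $Q_{2\rho}(Y)\setminus Q_\rho(Y)$, with $\rho=2^{-j}r$ and $j\ge1$, and a geometric sum give \eqref{E2} and \eqref{E3}. By Chebyshev's inequality, the left sides of \eqref{E4} and \eqref{E5} are at most
\[
C\rho^{n+2}+C\tau^{-q}\rho^{-n-2}\qquad\text{and}\qquad C\rho^{n+2}+C\tau^{-2}\rho^{-n}.
\]
Choose $\rho=\tau^{-1/n}$ and $\rho=\tau^{-1/(n+1)}$, respectively.

\subsection{Behavior at the pole and at the initial time}
Let $u=S(\cdot,s)g$, $a\in\bR^N$, and $X\in\cR$, with $r=\sqrt{t-s}\le d/2$ and $d\le d_X$. Apply \eqref{value} and Lemma~\ref{lemloc} to $u-a$:
\begin{equation}\label{trace}
\frac{|u(X)-a|}{M_r(X)}\le C\norm{g-a}_{L^\infty(B_d(x))}+Cr^{-n/2}e^{-d/r}\big(\norm g_{L^2}+d^{n/2}|a|\big).
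\end{equation}
Take $a=g(x_0)$, let $X\to(s,x_0)$, and then let $d\to0$. This completes the proof of (c).

Now let $Y\in\cRt$ and $\phi\in C_c^\infty(\U)$. For $t>s$, the integral in \eqref{delta}, taken over $(t,\infty)\times\Omega$, equals $\int_\Omega\Gamma_k(t)\cdot\phi(t)$. This is the $k$-th component of the value of $S(t,\cdot)^*\phi(t)$ at $Y$. By the transpose of \eqref{trace} with $a=\phi(Y)$, it tends to $\phi^k(Y)$ as $t\downarrow s$. In view of \eqref{E2} and \eqref{E3}, this proves \eqref{delta}.

\subsection{Representation formula and uniqueness}
By \eqref{E2} and \eqref{main}, $\Gamma\in L^1_{loc}(\U\times\U)$. Let $f\in C_c^\infty(\U)$. There is a unique $u\in\rV(\U)$ which solves $\cL u=f$ and vanishes for large negative times. By Duhamel's formula $u=\int w_s\,ds$, where $w_s=S(\cdot,s)f(s)$ after time $s$ and $w_s=0$ before.

Fix $X\in\cR$ and $d=\min(1,d_X)$. We check that $\norm{w_s}_{X,\rho}$ is bounded uniformly in $s$ and in $\rho\le d/2$. If $t-s\ge\rho^2$, it is at most $M_1(X)\norm{w_s}_{X,r}$ with $r=\min(\sqrt{t-s},d/2)$. This is bounded by Lemma~\ref{lemloc} if $r<d/2$, and by the contraction property if $r=d/2$. If $|t-s|<\rho^2$, apply Lemma~\ref{lemloc} at the point $(s+\rho^2,x)$. For larger $s$ the norm vanishes. Dominated convergence and \eqref{cauchy} now give
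\[
\lim_{\rho\to0}\fint_{Q_\rho(X)}u=\int_{-\infty}^tw_s(X)\,ds=\int_\U\Gamma(X,Y)f(Y)\,dY .
\]
This proves \eqref{rep}. Any other kernel with the stated property produces the same $u$. It therefore has the same integrals as $\Gamma$ against all products of test functions, and agrees with $\Gamma$ almost everywhere. \qed

\section{Proof of Theorem \ref{thmA}}\label{sec6}
\subsection{Proof of the Gaussian bounds}
Choose a rational $\tau$ in the middle third of $(s,t)$, and let $\psi=\gamma\min(|\cdot-y|,|x-y|)$. In \eqref{def} use the Cauchy--Schwarz inequality, then \eqref{w1} with the weight $\psi(x)-\psi$ and \eqref{w2} with the weight $\psi$. We obtain
\[
e^{\gamma|x-y|}|\Gamma(X,Y)|\le CM_r(X)\Mt_r(Y)\,r^{-n}e^{3\nu\gamma^2(t-s)} .
\]
The choice $\gamma=|x-y|/(6\nu(t-s))$ gives \eqref{gauss}.

For the derivatives we use \eqref{series}, with $\tau$ rational. Almost every $X\in\U$ with $t>\tau$ is a Lebesgue point of all the $Du_k$. At such a point let $\rho=\min(\sqrt{t-\tau},d_X)$. Every finite linear combination $u$ of the $u_k$ satisfies
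\begin{equation}\label{grad}
|Du(X)|\le H_\rho(X)\norm{Du}_{X,\rho/2}\le C\rho^{-1}H_\rho(X)\norm u_{X,\rho}.
\end{equation}
By duality, $\sum|Du_k(X)|^2\le CH_\rho(X)^2\rho^{-n-2}$, and likewise $\sum|u_k(X)|^2\le CM_\rho(X)^2\rho^{-n}$. These sums are locally integrable in $\U\cap\{t>\tau\}$ by \eqref{main}. The corresponding statement holds for the $v_k$. So \eqref{series} may be differentiated term by term, once in $x$ and once in $y$.

If $r\le d_X$, then $\rho=\sqrt{t-\tau}$ is comparable to $r$. By \eqref{grad} and \eqref{avg}, the function $\sum_kDu_k(X)\otimes e_k$ satisfies the bound \eqref{w1} for $\Gamma'(X,\tau,\cdot)$, with $H_r(X)/r$ in place of the factor $M$. The same holds in the variable $Y$. The proof of \eqref{gauss} now gives the three derivative bounds.

\subsection{Proof of the identities}
We have already proved \eqref{semi}. Let $\Omega=\bR^n$, and let $U$ be a solution in $\bR^{n+1}$ with $\sup_{\tau,z}\norm{U(\tau)}_{L^2(B_1(z))}<\infty$. We claim that
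\begin{equation}\label{uloc}
U(X)=\int_{\bR^n}\Gamma(X,s,y)U(s,y)\,dy\qquad\forall X\in\cR,\quad s<t .
\end{equation}
The integral converges absolutely by the transpose of \eqref{tail}. The function $w=U-S(\cdot,s)(1_{B_d(x)}U(s))$ vanishes on $B_d(x)$ at time $s$, and $\norm{w(\tau)}_{L^2(B_d(x))}=O(d^{n/2})$. By \eqref{value} and Lemma~\ref{lemloc}, $w(X)\to0$ as $d\to\infty$. This proves \eqref{uloc}. Taking $U$ constant gives \eqref{cons}. \qed

\section{Proof of Theorem \ref{thmS}}\label{sec7}
In this section and in the Appendix, constants may depend on all the fixed data. Let $0<\mu<1/2$, take $a$ and $u$ from Lemma~\ref{lemex} below, and put $U(t,x)=\prod_{i=1}^nu(t,x_i)$. Then $|U|\le C\prod|x_i|^{-\mu}$ and $DU\in L^2_{loc}$, and
\[
U_t=\sum_{i=1}^nD_i\big(a(t,x_i)D_iU\big)\qquad\text{in }\bR^{n+1}.
\]
This is a strongly parabolic system for the real and imaginary parts of $U$. The functions $U$ and $DU$ are nonzero and parabolically homogeneous, of degrees $-n\mu$ and $-n\mu-1$. Choose $\mu$ so close to $1/2$ that
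\[
(q+\sigma/2)\,n\mu\ge n+2,\qquad(2+\sigma)(n\mu+1)\ge n+2 .
\]
Then $U\notin L^{q+\sigma/2}$ and $DU\notin L^{2+\sigma}$ in any neighborhood of the origin.

Near the origin we have $|U|\le CM_R$ and $|DU|\le CH_R$ a.e., and $\norm U_{0,\rho}\to\infty$ as $\rho\to0$. This proves (a). Since $\norm U_{X,R}\to0$ as $R\to\infty$, we also have $\sup_RM_R(X)=\infty$ for every $X$.

For $s<0$ we have $|U(s,\cdot)|\le C|s|^{-n\mu/2}$. So \eqref{uloc} gives
\begin{equation}\label{lower}
|U(X)|\le C|s|^{-n\mu/2}\norm{\Gamma(X,s,\cdot)}_{L^1}\qquad\forall X\in\cR,\quad s<\min(t,0).
\end{equation}
Under the hypothesis of (c), average this over $-3R^2/4<s<-R^2/2$. We get $|U|\le CW$ a.e.\ in $Q_{R/2}(0)$, which proves (c).

Let $E(X)$ denote the function in (b). Take $s=-4R^2$ and $X\in\cR\cap Q_R(0)$. On the shell $k\le|x-y|<k+1$, the $L^2$ norm of $\Gamma(X,s,\cdot)$ is at most $E(X)$. It is also at most $CM_{3R}(X)e^{-ck^2}$, by the transpose of \eqref{tail}. Summing over $k$ in \eqref{lower} gives $|U|\le C_\alpha E^{1-\alpha}M_{3R}^\alpha$ for every $\alpha\in(0,1)$. If $E$ were in $L^{q+\sigma}_{loc}$, then \eqref{main} and H\"older's inequality with $\alpha$ small would give $U\in L^{q+\sigma/2}(Q_R(0))$. This contradiction proves (b). \qed

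\section{Appendix}
Self-similar solutions in one space dimension with every blow-up rate $\mu<1/2$ were first constructed by Auscher, Egert, and Kosmala \cite{AEK}, by means of a Riccati equation. We give a short different construction, so that Theorem~\ref{thmS} is self-contained.

\begin{lemma}\label{lemex}
Let $0<\mu<1/2$. There are a bounded measurable $a:\bR^2\to\mathbb C$ with $\inf\operatorname{Re}a>0$ and a nonzero solution of $u_t=(au_x)_x$ in $\bR^2$ such that
\[
u(k^2t,kx)=k^{-\mu}u(t,x)\quad\forall k>0,\qquad|u|+|X|_p|u_x|\le C|X|_p^{-\mu}.
\]
\end{lemma}
\begin{proof}
Write $\mathcal FV=\frac12(yV'-(1-\mu)V)$. For $t<0$ and $y=x/\sqrt{-t}$, the function $v=(-t)^{(1-\mu)/2}V(y)$ satisfies $v_t=av_{xx}$ with $a=\mathcal FV/V''$. We shall take $u=v_x$.

For $y\ge0$ let
\[
w(y)=-\int_0^\infty k^{\mu-1}e^{-k^2-ky}\,dk,\qquad g(y)=\frac{yw(y)-2w'(y)}{1-\mu}.
\]
Integration by parts gives $2w''=yw'+\mu w$. Hence $g'=w$ and $\mathcal Fg=g''=w'>0$. Extend $g$ evenly, and put $b=-w(0)>0$ and $c_0=w'(0)>0$. Then $\mathcal Fg=w'(|y|)$ and $g''=w'(|y|)-2b\delta_0$ on $\bR$, where $\delta_0$ is the Dirac mass.

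Let $\phi\in C_c^\infty(-1,1)$ be real, even, and nonzero, and let $e=\phi''\mathcal F\phi$. Then
\[
\int e=\frac{1-2\mu}4\int(\phi')^2>0 .
\]
Normalize $\phi$ so that $\int e=c_0(2b+2)$. The measure $2b\delta_0+1_{(-1,1)}-e/c_0$ is even and has total mass zero. So it equals $\chi''$ for a Lipschitz function $\chi$ supported in $[-1,1]$. For $h>0$ set
\[
V(y)=h^{1/2}\phi(y/h)+i\big(g(y)+h\chi(y/h)\big).
\]
The Dirac masses cancel, so $V''$ is bounded. For $|y|>h$ we have $a=1$. For $|y|<h$, with $e$ evaluated at $y/h$,
\[
\operatorname{Re}\big(\mathcal FV\,\overline{V''}\big)=\frac eh+\big(c_0+O(h)\big)\Big(\frac{1-e/c_0}h+O(1)\Big)=\frac{c_0}h+O(1).
\]
Fix $h$ so small that this is at least $1$. Since $\mathcal FV$ and $V''$ are bounded, $a$ is bounded and $\inf\operatorname{Re}a>0$.

We have $|V'|\le C(1+|y|)^{-\mu}$ and $|V''|\le C(1+|y|)^{-\mu-1}$, which gives the stated bounds for $t<0$. As $t\uparrow0$, the function $u(t)$ converges in $L^2_{loc}$ to a multiple of $\operatorname{sgn}(x)|x|^{-\mu}$. For $t>0$ put $a=1$, and let $u$ be the heat extension of this limit. It has the same homogeneity and bounds. Since $\mu<1/2$, we have $u\in C(\bR;L^2_{loc})$ and $u_x\in L^2_{loc}(\bR^2)$, so $u$ is a solution across $t=0$.
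\end{proof}

\end{document}
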